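\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\title[Intersection theorems for self-shrinkers]{Intersection theorems for Lagrangian and
Legendrian self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\def\n{\nabla}
\def\la{\langle}
\def\ra{\rangle}
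\def\on{\overline{\nabla}}
\def\oD{\overline{\Delta}}
\def\cL{\mathcal L}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove an intersection theorem of Frankel type in codimension two. Every properly immersed
Lagrangian self-shrinker in $\mathbb C^2$ meets every Clifford torus of the same scale,
although these tori are null-homologous and displaceable. No assumption is made on topology,
orientability, embeddedness or curvature. In $\mathbb C^n$, any two commuting unitary moment
maps have a common zero on the self-shrinker, provided that it is closed or that one of the
two is proper. The intersection survives all $C^0$-small perturbations unless the self-shrinker
has a continuous symmetry. The existence of a common zero extends to closed minimal
Lagrangians in positive K\"ahler--Einstein manifolds, to their weighted analogues in shrinking
K\"ahler--Ricci solitons, and to closed minimal Legendrians in Sasaki--Einstein manifolds. In
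particular, every closed immersed minimal Lagrangian in a toric K\"ahler--Einstein surface meets
the central torus orbit. For properly immersed Legendrian self-shrinkers in
$\mathbb R^{2n+1}$ we obtain a codimension-two counterpart of the cylinder theorem of Chang, Qiu
and Zhang. The proofs rest on a conservation law: the Wronskian of two commuting moment maps
has zero flux through every cycle.
\end{abstract}

\maketitle

\section{Introduction}

An immersion $F:\Sigma\to\mathbb R^N$ is a \emph{self-shrinker} if its mean curvature vector
satisfies
\begin{equation}\label{eqn-shrinker}
H=-\frac12F^{\perp}.
\end{equation}
Self-shrinkers are the models of the Type I singularities of the mean curvature flow
\cite{Hui90}. In $\mathbb C^n$ the flow preserves the Lagrangian condition \cite{S96}, and
Lagrangian self-shrinkers are numerous: besides the products of Abresch--Langer curves
\cite{AL86} there are the families of Anciaux \cite{Anc06}, Lee and Wang \cite{LW10}, and
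Joyce, Lee and Tsui \cite{JLT10}. The simplest closed example is
\begin{equation*}
\mathbb T^n=\{\zeta\in\mathbb C^n:\ |\zeta_1|^2=\dots=|\zeta_n|^2=2\},
\end{equation*}
and by a \emph{Clifford torus} we mean an image of $\mathbb T^n$ under $U(n)$. Smoczyk's
Legendrian mean curvature flow \cite{S03} is the contact version of this flow. Its
self-shrinkers in $\mathbb R^{2n+1}$, in the sense of Chang, Qiu and Zhang \cite{CQZ25},
project to Lagrangian self-shrinkers in $\mathbb C^n$.

Much of what is known about a general self-shrinker concerns its position. Frankel
\cite{Fra66} proved that two closed minimal hypersurfaces in a manifold of positive Ricci
curvature intersect, and the same holds for properly embedded self-shrinking hypersurfaces
\cite{IPR21}. The half-space and cylinder theorems of \cite{PR14}, \cite{CE16} belong to this
circle of ideas. So does \cite[Theorem D]{CQZ25}, by which the projection of a properly
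immersed Legendrian self-shrinker either crosses the sphere $\{|\zeta|^2=2n\}$ or lies in it.
In all these results the obstacle is a hypersurface. The reason for the last one is that for
every Hermitian matrix $B$ the function
\begin{equation}\label{eqn-muB}
\mu_B(\zeta)=\frac12\la B\zeta,\zeta\ra-\tr B,
\end{equation}
a Hamiltonian of the flow $e^{\sqrt{-1}\,tB}$, restricts to an eigenfunction of the drift
Laplacian on every Lagrangian self-shrinker. One expects such a function to change sign. This
gives no information on whether two of them vanish at the same point.

For surfaces in $\mathbb C^2$ the natural obstacle is another surface, such as $\mathbb T^2$,
and the usual reasons for an intersection are then absent. Since $\mathbb T^2$ is
null-homologous, there is no intersection number. Since it can be displaced by a translation,
Floer homology forces nothing. And the mean curvature flow has no avoidance principle in
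codimension two. We show that self-shrinkers have to intersect it nevertheless. Our main result
holds in every dimension.

\begin{thmA}
Let $F:\Sigma^n\to\mathbb C^n$ be a properly immersed Lagrangian self-shrinker, and let
$B_1,B_2$ be linearly independent commuting Hermitian matrices. Assume that $\Sigma$ is closed
or that $B_1$ is positive definite, and put $\mathcal Z=\{\mu_{B_1}=\mu_{B_2}=0\}$.
\begin{itemize}
\item[(i)] $F(\Sigma)$ meets $\mathcal Z$. More precisely, the zero set of\/ $\mu_{B_1}\circ F$
is nonempty, and each of its connected components contains a point of $F^{-1}(\mathcal Z)$.
\item[(ii)] Either $F(\Sigma)$ is invariant under the group $e^{\sqrt{-1}\,t(aB_1+bB_2)}$ for
some real $(a,b)\neq(0,0)$, or the image of every continuous map $\Sigma\to\mathbb C^n$ which is
uniformly close enough to $F$ also meets $\mathcal Z$.
\end{itemize}
\end{thmA}

The identity matrix commutes with everything. Thus each component of the intersection of a
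Lagrangian self-shrinker with the sphere $\{|\zeta|^2=2n\}$ meets every cone
$\{\la B\zeta,\zeta\ra=0\}$ with $\tr B=0$. For $n=2$ the resulting sets $\mathcal Z$ are the
Clifford tori, and we obtain a complete answer to the position problem for torus-invariant sets.

\begin{corB}
\begin{itemize}
\item[(i)] Every properly immersed Lagrangian self-shrinker in $\mathbb C^2$ intersects every
Clifford torus.
\item[(ii)] A subset of\/ $\mathbb C^2$ which is invariant under the diagonal unitary matrices
contains a properly immersed Lagrangian self-shrinker if and only if it contains $\mathbb T^2$.
\end{itemize}
\end{corB}

The mechanism is not special to flat space. Let $(M,g,J)$ be a K\"ahler manifold with
\begin{equation}\label{eqn-soliton}
\Ric+2\Hess f=g .
\end{equation}
This is a shrinking K\"ahler--Ricci soliton, and a positive K\"ahler--Einstein manifold when
$f$ is constant. A submanifold is \emph{$f$-minimal} if $H=-(\on f)^\perp$; for
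$M=\mathbb C^n$ and $f=\frac14|\zeta|^2$ this is \eqref{eqn-shrinker}. A Hamiltonian Killing
field which preserves $f$ has a distinguished Hamiltonian, its \emph{normalised potential}
(Lemma \ref{lem-normalise}). On a closed K\"ahler--Einstein manifold it is the one with mean
value zero.

\begin{thmC}
\begin{itemize}
\item[(i)] Let $M$ satisfy \eqref{eqn-soliton}. The normalised potentials of two commuting
Hamiltonian Killing fields which preserve $f$ have a common zero on every closed immersed
$f$-minimal Lagrangian submanifold.
\item[(ii)] Let $(N,\eta)$ be a closed Sasaki--Einstein manifold, and let $X_1,X_2$ be commuting
Killing fields which preserve $\eta$ and for which $\eta(X_1)$ and $\eta(X_2)$ have mean value
zero. Then $\eta(X_1)$ and $\eta(X_2)$ have a common zero on every closed immersed minimal
Legendrian submanifold.
\end{itemize}
\end{thmC}

In particular, every closed immersed minimal Lagrangian in a closed toric K\"ahler--Einstein
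surface meets the orbit over the barycentre of the moment polygon. For $\mathbb{CP}^2$ this
can also be deduced from the recent work of Luo, Ma and Yin \cite{LMY26}, by applying the
two-point identity of their Lemma 3.1 to a pair of surfaces; that identity uses the geometry of
$S^5$. Theorem C may further be compared with the theorem of Entov and Polterovich \cite{EP09}
that the special fibre of a Hamiltonian torus action on a closed monotone symplectic manifold
is superheavy. Their result forces this fibre to meet embedded Lagrangians which are nontrivial
in the sense of Floer theory. Here the Lagrangian is only immersed, and minimality replaces the
Floer-theoretic hypothesis.

Our last result returns to the setting of \cite{CQZ25}. The projection of a properly immersed
Legendrian self-shrinker need not be proper and may have infinite weighted volume, so that
Theorem A does not apply to it.

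\begin{thmD}
Let $F:\Sigma^n\to\mathbb C^n$ be the projection of a properly immersed Legendrian
self-shrinker in $\mathbb R^{2n+1}$, and let $B_1,B_2$ be commuting Hermitian matrices with
$B_1$ positive definite. Then the closure of $F(\Sigma)$ meets $\{\mu_{B_1}=\mu_{B_2}=0\}$. For
$n=2$ it meets every Clifford torus.
\end{thmD}

Theorem A is Theorem \ref{thm-main} below, Corollary B is Corollary \ref{cor-clifford},
Theorem C is Theorem \ref{thm-ke}, and Theorem D is Theorem \ref{thm-leg}. Two problems remain
beyond the reach of this paper. We do not know whether, for $n\geq3$, every properly immersed
Lagrangian self-shrinker meets the torus $\mathbb T^n$ itself. Nor do we decide whether
$\mathbb T^2$ is the only embedded Lagrangian self-shrinking torus in $\mathbb C^2$ up to
congruence, a question studied in \cite{CL14}, \cite{ELS20} and recalled in \cite{LY26}.

The proofs start from two familiar facts. The first is that moment maps restrict to
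eigenfunctions on minimal Lagrangians; compare \cite{Oh90}, \cite{Joy04}. The second is that
the Wronskian $W=\mu_1\n\mu_2-\mu_2\n\mu_1$ of two eigenfunctions with the same eigenvalue is
divergence free. As a consequence, two such eigenfunctions have a common zero on a closed
manifold with vanishing first Betti number, a theorem of Gichev \cite{Gic04}. This is of no
direct use here, because a closed Lagrangian self-shrinker has nonzero Maslov class and hence
positive first Betti number. Indeed the conclusion fails for some pairs $\mu_{B_1},\mu_{B_2}$
(Example \ref{exa-noncomm}). The new point is that for \emph{commuting} symmetries $W$ is the
weighted divergence of an explicit bivector field (Theorem \ref{thm-law}). Its flux through
every cycle is therefore zero, and the topology of $\Sigma$ plays no role. For Theorem D we
combine this law with the observation of \cite{CQZ25} that the height is annihilated by the
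drift Laplacian.

Section \ref{sec-prelim} fixes the notation and describes Killing potentials along Lagrangian
submanifolds. The conservation law is proved in Section \ref{sec-law}. Section \ref{sec-inter}
contains the proofs of Theorem A, Corollary B and Theorem C, and Section \ref{sec-leg} that of
Theorem D. In Section \ref{sec-exa} we test the hypotheses on examples.

\section{Preliminaries}\label{sec-prelim}

All manifolds are smooth, connected and without boundary; they need not be orientable. On a
Riemannian manifold $\Sigma$ with a function $f$ we write
\begin{equation*}
dm=e^{-f}d\mathrm{vol},\qquad \Div_fU=\Div U-\la\n f,U\ra,\qquad \cL=\Div_f\n .
\end{equation*}
Then $\int_\Sigma\Div_fU\,dm=0$ for every compactly supported vector field $U$.

\subsection{Killing potentials}

Let $(M,g,J)$ be a K\"ahler manifold, with connection $\on$ and Laplacian $\oD$, and let
$f\in C^\infty(M)$. A function $\mu$ is a \emph{Killing potential} if $X=J\on\mu$ is a Killing
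field. Since $\on X=J\circ\Hess\mu$, this holds exactly when the endomorphism $\Hess\mu$ commutes
with $J$. In that case
\begin{equation}\label{eqn-holo}
\on_{JU}X=J\,\on_UX\qquad\text{for all }U\in TM .
\end{equation}

\begin{defi}
A Killing potential $\mu$, with Killing field $X=J\on\mu$, is \emph{normalised} if
\begin{equation}\label{eqn-normalised}
Xf=0,\qquad \frac12\oD\mu-\la\on f,\on\mu\ra=-\mu .
\end{equation}
Two Killing potentials \emph{commute} if their Killing fields do.
\end{defi}

On $\mathbb C^n$ with $f=\frac14|\zeta|^2$, the function $\mu_B$ of \eqref{eqn-muB} has the
Killing field $X=\sqrt{-1}\,B\zeta$. It is normalised, because $\frac12\oD\mu_B=\tr B$ and
$\la\on f,\on\mu_B\ra=\frac12\la B\zeta,\zeta\ra$. Commuting matrices give commuting potentials.
The following lemma is standard; compare \cite{Fut88}.

\begin{lem}\label{lem-normalise}
Suppose that \eqref{eqn-soliton} holds and that $\mu$ is a Killing potential with $Xf=0$. Then
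$\frac12\oD\mu-\la\on f,\on\mu\ra+\mu$ is constant. Hence $\mu+c$ is normalised for exactly one
constant $c$.
\end{lem}

\begin{proof}
A Killing field satisfies $\tr\on^2X=-\Ric(X)$, so that $\tr\on^2(\on\mu)=-\Ric(\on\mu)$. The
Bochner formula $\tr\on^2(\on\mu)=\on\oD\mu+\Ric(\on\mu)$ then gives
$\frac12\on\oD\mu=-\Ric(\on\mu)$. Since the flow of $X$ preserves $g$ and $f$, we have
$[X,\on f]=0$, that is, $\Hess f(J\on\mu)=J\Hess\mu(\on f)$. By \eqref{eqn-soliton}, $\Hess f$
commutes with $J$. Hence $\Hess f(\on\mu)=\Hess\mu(\on f)$ and
$\on\la\on f,\on\mu\ra=2\Hess f(\on\mu)$. The gradient of the function in the statement is
therefore $(-\Ric-2\Hess f+g)(\on\mu)=0$.
\end{proof}

\subsection{Killing fields along a Lagrangian submanifold}

Let $F:\Sigma\to M$ be a Lagrangian immersion, so that $J$ exchanges its tangent and normal
bundles. We denote the induced connection by $\n$, and we use the same letter for a function on
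$M$ and for its pull-back to $\Sigma$. For a Killing potential $\mu$, the normal part of
$X=J\on\mu$ is $J\n\mu$. Thus along $\Sigma$
\begin{equation}\label{eqn-TG}
X=T+JG,\qquad T:=X^{T},\quad G:=\n\mu,\qquad |T|^2+|G|^2=|X|^2 .
\end{equation}

\begin{lem}\label{lem-div}
If $F$ is $f$-minimal and $\mu$ is normalised, then
\begin{equation*}
\Div_fT=0,\qquad \Div_fG=\cL\mu=-\mu .
\end{equation*}
\end{lem}

\begin{proof}
For any ambient vector field $V$ and a local orthonormal frame $\{e_k\}$ of $\Sigma$, the
equation $H=-(\on f)^\perp$ gives
\begin{equation*}
\Div_f(V^T)=\sum_k\la\on_{e_k}V,e_k\ra+\la H,V\ra-\la\n f,V\ra
=\sum_k\la\on_{e_k}V,e_k\ra-\la\on f,V\ra .
\end{equation*}
For $V=X$ both terms on the right vanish. For $V=\on\mu$ the sum equals $\frac12\oD\mu$, because
$\Hess\mu$ commutes with $J$ and $\{e_k,Je_k\}$ is an orthonormal frame of $M$. Now use
\eqref{eqn-normalised}.
\end{proof}

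\subsection{Legendrian self-shrinkers}\label{subsec-leg}

As in \cite{CQZ25}, give $\mathbb R^{2n+1}=\mathbb C^n\times\mathbb R$, with coordinates
$(w,z)$, the contact form and the metric
\begin{equation*}
\eta=\frac12dz+\frac14\,\mathrm{Im}\sum_j\overline w_j\,dw_j,\qquad
\frac14|dw|^2+\eta\otimes\eta .
\end{equation*}
Let $\xi$ be the Reeb field and $D$ the generator of the dilations
$(w,z)\mapsto(\lambda w,\lambda^2z)$. A Legendrian immersion with real-valued Legendrian angle
$\theta$ is a \emph{Legendrian self-shrinker} if $H-2\theta\xi=-\frac12D^\perp$. By
\cite[Proposition 3.3]{CQZ25} this is equivalent to $z=4\theta$.

The map $(w,z)\mapsto\frac12w$ is a Riemannian submersion onto Euclidean $\mathbb C^n$ with
horizontal distribution $\ker\eta$, and it sends $D$ to the position vector. Hence the
\emph{projection} $F=\frac12w:\Sigma\to\mathbb C^n$ of a Legendrian self-shrinker is an isometric
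Lagrangian immersion which satisfies \eqref{eqn-shrinker}. With $f=\frac14|F|^2$, the Legendrian
condition reads $\n\theta=-\frac12(JF)^T$, while $\n f=\frac12F^T$. Lemma \ref{lem-div}, applied
to $\mu_I=2f-n$, now recovers the identities
\begin{equation}\label{eqn-legid}
\cL\theta=0,\qquad \cL f=\frac n2-f,\qquad |\n f|^2+|\n\theta|^2=f
\end{equation}
of \cite[Section 4]{CQZ25}. The Legendrian immersion is proper if and only if the sets
$\{|\theta|\leq R,\ f\leq R\}$ are compact.

\section{A conservation law for commuting symmetries}\label{sec-law}

Let $\mu_1,\mu_2$ be Killing potentials, and write $X_j=T_j+JG_j$ as in \eqref{eqn-TG}. The
derivatives of $T_j$ and $G_j$ involve the second fundamental form, over which we have no
control. It cancels from the following combination.

\begin{lem}\label{lem-bracket}
Along every Lagrangian immersion,
\begin{equation*}
[T_1,T_2]-[G_1,G_2]=[X_1,X_2]^T .
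\end{equation*}
\end{lem}

\begin{proof}
Write the second fundamental form as $Jc(U,V)$, where $c$ is symmetric and takes values in
$T\Sigma$. For $U\in T\Sigma$,
\begin{equation*}
\on_UX_2=\bigl(\n_UT_2-c(U,G_2)\bigr)+J\bigl(\n_UG_2+c(U,T_2)\bigr).
\end{equation*}
By \eqref{eqn-holo}, $\on_{X_1}X_2=\on_{T_1}X_2+J\on_{G_1}X_2$. Taking tangential parts,
\begin{equation*}
(\on_{X_1}X_2)^T=\n_{T_1}T_2-\n_{G_1}G_2-c(T_1,G_2)-c(G_1,T_2).
\end{equation*}
The sum of the last two terms does not change when the indices $1$ and $2$ are exchanged.
Subtracting the exchanged identity proves the lemma.
\end{proof}

Define the Wronskian
\begin{equation*}
W:=\mu_1\n\mu_2-\mu_2\n\mu_1 ,
\end{equation*}
and for a $1$-form $\alpha$ on $\Sigma$ let $Y_\alpha$ be its contraction with the bivector
$T_1\wedge T_2-G_1\wedge G_2$, namely
\begin{equation*}
Y_\alpha:=\alpha(T_2)T_1-\alpha(T_1)T_2-\alpha(G_2)G_1+\alpha(G_1)G_2 .
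\end{equation*}
By \eqref{eqn-TG} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn-Ybound}
|Y_\alpha|\leq2\,|\alpha|\,|X_1|\,|X_2| .
\end{equation}

\begin{thm}\label{thm-law}
Let $F:\Sigma\to M$ be an $f$-minimal Lagrangian immersion and let $\mu_1,\mu_2$ be commuting
normalised Killing potentials. Then every closed $1$-form $\alpha$ on an open subset of $\Sigma$
satisfies
\begin{equation}\label{eqn-law}
\Div_fY_\alpha=\alpha(W).
\end{equation}
\end{thm}

\begin{proof}
Since $d\alpha=0$, we have $U(\alpha(V))-V(\alpha(U))=\alpha([U,V])$ for all vector fields
$U,V$. Therefore
\begin{equation*}
\Div_f\bigl(\alpha(V)U-\alpha(U)V\bigr)=\alpha\bigl((\Div_fU)V-(\Div_fV)U+[U,V]\bigr).
\end{equation*}
We apply this to $(T_1,T_2)$ and to $(G_1,G_2)$ and subtract. By Lemma \ref{lem-div},
\begin{equation*}
\Div_fY_\alpha=\alpha\bigl(\mu_1G_2-\mu_2G_1+[T_1,T_2]-[G_1,G_2]\bigr).
\end{equation*}
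The brackets cancel by Lemma \ref{lem-bracket}, because $[X_1,X_2]=0$.
\end{proof}

The next section uses only the following consequence of Lemma \ref{lem-div} and Theorem
\ref{thm-law}.

\begin{defi}\label{def-cons}
Two smooth functions $\mu_1,\mu_2$ on $\Sigma$ form a \emph{conservative pair} if
$\cL\mu_j=-\mu_j$ and
\begin{equation}\label{eqn-flux}
\int_\Sigma\alpha(W)\,dm=0
\end{equation}
for every closed $1$-form $\alpha$ with compact support.
\end{defi}

If $\alpha$ is the differential of a compactly supported function, \eqref{eqn-flux} follows from
the eigenvalue equation alone. The content of Theorem \ref{thm-law} is that it holds in every
cohomology class.

We write $\mu=(\mu_1,\mu_2):\Sigma\to\mathbb R^2$, and on $\{\mu\neq0\}$ we let $\chi$ be the
locally defined polar angle of $\mu$. Its differential is globally defined there, and
\begin{equation}\label{eqn-chi}
W=|\mu|^2\,\n\chi .
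\end{equation}
For surfaces the conservation law says that $W$ has a single-valued stream function, which in
$\mathbb C^2$ is explicit.

\begin{pro}\label{pro-stream}
Let $\Sigma^2$ be an oriented Lagrangian self-shrinker in $\mathbb C^2$. Let $j$ be the rotation
by $\frac\pi2$ in $T\Sigma$, and define $\vartheta$ by
$F^*(d\zeta_1\wedge d\zeta_2)=e^{\sqrt{-1}\vartheta}d\mathrm{vol}$. For
$\mu_k=\frac12|\zeta_k|^2-1$ and
\begin{equation*}
P:=-e^{-|\zeta|^2/4}\,\mathrm{Re}\bigl(e^{-\sqrt{-1}\vartheta}\zeta_1\zeta_2\bigr)
\end{equation*}
one has $j\n P=e^{-f}W$. On $\Sigma\setminus F^{-1}(\mathbb T^2)$ the function $P$ satisfies
$\Div(e^f|\mu|^{-2}\n P)=0$, and hence the strong maximum principle.
\end{pro}

\begin{proof}
Let $e_1,e_2$ be a positive orthonormal frame. By \eqref{eqn-TG}, $X_k$ has the complex
coordinates $\la T_k,e_l\ra+\sqrt{-1}\la G_k,e_l\ra$ in this frame. Since
${\det}_{\mathbb C}(X_1,X_2)=-\zeta_1\zeta_2$, we get
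$\det(T_1,T_2)-\det(G_1,G_2)=e^fP$. Thus $e^{-f}Y_\alpha=P\,(\alpha(e_2)e_1-\alpha(e_1)e_2)$.
For closed $\alpha$ the divergence of this field is $\alpha(j\n P)$, and \eqref{eqn-law} gives
the first assertion. By \eqref{eqn-chi}, $j(e^f|\mu|^{-2}\n P)=\n\chi$ is locally a gradient,
which gives the second.
\end{proof}

The function $P$ is a nonlinear relative of the classical $P$-function $|\n h|^2+h^2$ of a
solution of $\Delta h+h=0$ in the plane; see \cite{Spe81}.

\section{The intersection theorems}\label{sec-inter}

In the first two subsections $\mu_1,\mu_2$ is a conservative pair on $\Sigma$, and we assume that
\begin{equation}\label{eqn-proper}
\mu_1\ \text{is proper and bounded from below.}
\end{equation}
This is automatic when $\Sigma$ is closed.

\subsection{Existence of a common zero}

\begin{lem}\label{lem-sign}
Let $u$ be proper and bounded from below, with $\cL u=-u$. Then either $u\equiv0$ or $u$ takes
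both signs.
\end{lem}

\begin{proof}
If $u\geq0$, then $\cL u\leq0$ and $u$ attains its minimum. By the strong maximum principle $u$
is constant, so that $u=-\cL u=0$. If $u\leq0$, then $u$ is bounded and $\Sigma$ is compact, and
the same argument applies to $-u$.
\end{proof}

\begin{thm}\label{thm-zero}
Under \eqref{eqn-proper} the set $\{\mu_1=0\}$ is nonempty, and each of its connected components
contains a zero of $\mu_2$.
\end{thm}

\begin{proof}
The set $S=\{\mu_1=0\}$ is compact, and it is nonempty by Lemma \ref{lem-sign}. If
$\mu_1\equiv0$, then $\Sigma=S$ is compact and Lemma \ref{lem-sign} provides a zero of $\mu_2$.
So let $\mu_1\not\equiv0$, and suppose that $\mu_2$ has no zero on a component $C$ of $S$.

In a compact Hausdorff space a component is the intersection of the open and closed sets which
contain it. Hence there is an open and closed subset $C'$ of $S$ with
$C\subset C'\subset\{\mu_2\neq0\}$. Choose a relatively compact open neighbourhood $U$ of $C'$ in
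$\Sigma$ such that $\mu_2\neq0$ on $\overline U$ and $\overline U\cap S=C'$. The function
$h=\mu_1/\mu_2$ is smooth near $\overline U$, and there is $\varepsilon>0$ with
$|h|>\varepsilon$ on $\partial U$.

Let $\varphi\geq0$ be a smooth function supported in $(-\varepsilon,\varepsilon)$ with
$\varphi(0)>0$. The form which equals $\varphi(h)\,dh$ on $U$ and vanishes elsewhere is smooth,
closed and compactly supported. Since $W=-\mu_2^2\,\n h$ on $U$, \eqref{eqn-flux} gives
\begin{equation*}
\int_U\varphi(h)\,\mu_2^2\,|\n h|^2\,dm=0 .
\end{equation*}
Thus $\n h=0$ on the open set $U\cap\{\varphi(h)>0\}$, which contains $C$. Every point of $C$
therefore has a connected neighbourhood on which $\mu_1=0$, and this neighbourhood lies in $C$.
So $C$ is open and closed in $\Sigma$, and $\mu_1\equiv0$, a contradiction.
\end{proof}

\subsection{Stability of the intersection}

\begin{thm}\label{thm-stable}
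Assume \eqref{eqn-proper}, and suppose that $\mu_1,\mu_2$ are linearly independent as functions
on $\Sigma$. Let $K$ be the compact set $\{|\mu|\leq1\}$. Then there is $\varepsilon>0$ such that
every continuous map $\nu:K\to\mathbb R^2$ with $|\nu-\mu|<\varepsilon$ has a zero.
\end{thm}

\begin{proof}
Suppose not, and put $Z=\{\mu=0\}$. Let $\varphi\geq0$ be a smooth function on the circle which
is positive exactly on $(\frac\pi2,\frac{3\pi}2)$. Let $\sigma=\varphi(\chi)\,d\chi$, a closed
form on $\mathbb R^2\setminus\{0\}$, and let $\alpha=\mu^*\sigma$ on $\Sigma\setminus Z$. The
form $\alpha$ vanishes where $\mu_1\geq0$. We shall prove
\begin{equation}\label{eqn-goal}
\int_{\Sigma\setminus Z}\alpha(W)\,dm=0 .
\end{equation}
Fix a smooth function $\beta:[0,\infty)\to[0,1]$ with $\beta=0$ on $[0,2]$ and $\beta=1$ on
$[3,\infty)$. Fix also a relatively compact open set $\Omega\supset\{\mu_1\leq1\}$ with smooth,
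possibly empty, boundary.

We first extend the periods of $\alpha$ across $Z$. For $0<\varepsilon<\frac14$ there is by
assumption a nowhere vanishing $\nu$ with $|\nu-\mu|<\varepsilon$ on $K$. By approximation we may
take it to be smooth near $\{|\mu|\leq3\varepsilon\}$. The map
\begin{equation*}
\nu_\varepsilon=\nu+\beta(|\mu|/\varepsilon)\,(\mu-\nu),
\end{equation*}
extended by $\mu$ outside $K$, is smooth on $\Sigma$. It has no zero, since it equals $\nu$ where
$|\mu|\leq2\varepsilon$ and is within $\varepsilon$ of $\mu$ everywhere. The closed form
$\nu_\varepsilon^*\sigma$ has compact support in $\Omega$ and agrees with $\alpha$ on
$\{|\mu|>3\varepsilon\}$.

Let $A_\varepsilon\subset H^1_c(\Omega;\mathbb R)$ be the set of classes whose representatives,
extended by zero, have the same integral as $\alpha$ over every loop in
$\{|\mu|>3\varepsilon\}$. The $A_\varepsilon$ are nonempty affine subspaces of a
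finite-dimensional space, and they decrease as $\varepsilon\downarrow0$. Hence they have a common
element, represented by a closed form $\alpha_0$ with compact support in $\Omega$. Every loop in
$\Sigma\setminus Z$ lies in some $\{|\mu|>3\varepsilon\}$. Therefore
\begin{equation*}
\alpha-\alpha_0=du\qquad\text{on }\Sigma\setminus Z
\end{equation*}
for a smooth function $u$, and $du=0$ outside $\overline\Omega$.

Next we show that $du$ contributes nothing. Let $\tau$ be a bounded smooth function on
$\mathbb R$ with $0\leq\tau'\leq1$, and let $\beta_\delta=\beta(|\mu|/\delta)$ with
$0<\delta<\frac13$. The form $d(\beta_\delta\,\tau(u))$ is smooth and closed on $\Sigma$ and is
supported in $\overline\Omega$. By \eqref{eqn-flux},
\begin{equation}\label{eqn-cut}
\int_{\Sigma\setminus Z}\beta_\delta\,\tau'(u)\,du(W)\,dm
=-\int_{\Sigma\setminus Z}\tau(u)\,d\beta_\delta(W)\,dm .
\end{equation}
On $\overline\Omega\setminus Z$ we have $|W|\leq C|\mu|$ and $|du|\leq C/|\mu|$, so that $du(W)$
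is bounded. Likewise $d\beta_\delta(W)$ is bounded independently of $\delta$. It is supported in
$\{2\delta\leq|\mu|\leq3\delta\}$, whose measure tends to zero with $\delta$. We let
$\delta\downarrow0$ in \eqref{eqn-cut} and then let $\tau'$ tend pointwise to $1$. Dominated
convergence gives $\int_{\Sigma\setminus Z}du(W)\,dm=0$. Since $W=0$ on $Z$, \eqref{eqn-flux} also
gives $\int_{\Sigma\setminus Z}\alpha_0(W)\,dm=0$. This proves \eqref{eqn-goal}.

By \eqref{eqn-chi} the integrand in \eqref{eqn-goal} is $\varphi(\chi)|\mu|^2|\n\chi|^2\geq0$.
Hence $\chi$ is locally constant on the open set $\{\mu_1<0\}$, which is nonempty by Lemma
\ref{lem-sign}. Some nontrivial combination $a\mu_1+b\mu_2$ therefore vanishes on a nonempty open
set. It solves $\cL v=-v$, so by unique continuation \cite{Aro57} it vanishes on $\Sigma$. This
contradicts linear independence.
\end{proof}

\subsection{Self-shrinkers, minimal Lagrangians and minimal Legendrians}

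\begin{thm}\label{thm-main}
Let $F:\Sigma^n\to\mathbb C^n$ be a properly immersed Lagrangian self-shrinker and let
$B_1,B_2$ be linearly independent commuting Hermitian matrices, with $\Sigma$ closed or $B_1$
positive definite. Then assertions {\rm(i)} and {\rm(ii)} of Theorem A hold.
\end{thm}

\begin{proof}
By Lemma \ref{lem-div} and Theorem \ref{thm-law}, the functions $\mu_j=\mu_{B_j}\circ F$ form a
conservative pair, and the hypotheses imply \eqref{eqn-proper}. Thus (i) is Theorem
\ref{thm-zero}.

Suppose that $\mu_1,\mu_2$ are linearly independent on $\Sigma$, and let $K$ and $\varepsilon$ be
as in Theorem \ref{thm-stable}. If a continuous map $F'$ is uniformly close enough to $F$, then
$\nu=(\mu_{B_1}\circ F',\mu_{B_2}\circ F')$ is within $\varepsilon$ of $\mu$ on $K$, and so has a
zero.

Otherwise $\mu_B\circ F\equiv0$ for some $B=aB_1+bB_2\neq0$. By \eqref{eqn-TG} the field
$\sqrt{-1}\,B\zeta$ then coincides along $F$ with the tangent field $T$. The flow of $T$ preserves
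the proper function $|F|$ and is therefore complete. The map $F$ intertwines it with
$e^{\sqrt{-1}\,tB}$, so that $F(\Sigma)$ is invariant under this group.
\end{proof}

\begin{cor}\label{cor-clifford}
Every properly immersed Lagrangian self-shrinker in $\mathbb C^2$ meets every Clifford torus. A
set invariant under the diagonal unitary matrices contains such a self-shrinker if and only if
it contains $\mathbb T^2$.
\end{cor}

\begin{proof}
For $B_1=I$ and $B_2=\mathrm{diag}(1,-1)$ we have $\mathcal Z=\mathbb T^2$, and conjugating $B_2$
by $U(2)$ gives the other Clifford tori. An invariant set which meets the orbit $\mathbb T^2$
contains it, and $\mathbb T^2$ is itself a Lagrangian self-shrinker.
\end{proof}

\begin{thm}\label{thm-ke}
In each of the two situations of Theorem C, the restrictions of the two functions to the
submanifold form a conservative pair. In particular they have a common zero.
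\end{thm}

\begin{proof}
Since the submanifold is closed, the last assertion follows from the first by Theorem
\ref{thm-zero}. In case (i) the first assertion is Lemma \ref{lem-div} together with Theorem
\ref{thm-law}.

In case (ii), let $\dim N=2n+1$ and $\mu_j=\eta(X_j)$. The local quotients of $N$ by the Reeb flow
are K\"ahler--Einstein with Einstein constant $2n+2$. After multiplying the metric by $2n+2$ they
satisfy \eqref{eqn-soliton} with $f=0$. The $X_j$ commute with the Reeb field, and
$d\mu_j=-\iota_{X_j}d\eta$. So the $\mu_j$ descend to commuting Killing potentials, whose Killing
fields are a fixed multiple of the projections of the $X_j$. The Reeb orbits are geodesics, so
the Laplacians of $\mu_j$ on $N$ and on the quotient agree. By Lemma \ref{lem-normalise} the
function $\frac12\oD\mu_j+\mu_j$ is constant on $N$, and it is zero because its mean value is
zero.

A minimal Legendrian $\Sigma$ projects locally and isometrically to a minimal Lagrangian. The
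fields $G_j$ and $T_j$ are globally defined on $\Sigma$, being $\n\mu_j$ and a fixed multiple of
the tangential part of $X_j$. Lemma \ref{lem-div} and \eqref{eqn-law} are local statements, so
they hold on all of $\Sigma$. Integrating \eqref{eqn-law} gives \eqref{eqn-flux}.
\end{proof}

\section{Legendrian self-shrinkers without a volume bound}\label{sec-leg}

Throughout this section $F:\Sigma^n\to\mathbb C^n$ is the projection of a properly immersed
Legendrian self-shrinker, as in Section \ref{subsec-leg}. The zero set of $\mu_1$ may now be
noncompact, and the argument of Theorem \ref{thm-zero} is not available. We shall see that
avoiding $\{\mu=0\}$ by a definite amount would give $\cL$ a spectral gap, and we begin by
excluding such a gap. Test functions are Lipschitz with compact support, and all integrals are
taken with respect to $dm$.

\begin{lem}\label{lem-gap}
There is no constant $C$ such that $\int v^2\leq C\int|\n v|^2$ for all test functions $v$.
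\end{lem}

\begin{proof}
By \eqref{eqn-legid},
\begin{equation*}
\int\Bigl(f-\frac n2\Bigr)v^2=2\int v\,\la\n v,\n f\ra\leq\frac12\int fv^2+2\int|\n v|^2 .
\end{equation*}
If a constant as in the statement existed, there would therefore be $C_1$ with
\begin{equation}\label{eqn-hardy}
\int(1+f)\,v^2\leq C_1\int|\n v|^2
\end{equation}
for all test functions. Fix $p_0\in\Sigma$ and $R>0$ with $R^2\geq\max\{8,C_1\}$. Put
$s=(\theta-\theta(p_0))/R$, and on the open set $S=\{|s|<\frac\pi2\}$ define
\begin{equation*}
\psi=\cos s-\varepsilon\,e^{f/2},\qquad \varepsilon>0 .
\end{equation*}
Let $v_\varepsilon=\max\{\psi,0\}$ on $S$ and $v_\varepsilon=0$ elsewhere. Where $\psi\geq0$ we
have $\cos s\geq\varepsilon$ and $e^{f/2}\leq1/\varepsilon$. By properness $v_\varepsilon$ is thus
a test function supported in $S$.

On $S$, \eqref{eqn-legid} gives
\begin{equation*}
\cL\cos s=-\frac{|\n\theta|^2}{R^2}\cos s\geq-\frac f{R^2}\cos s,\qquad
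\cL e^{f/2}\leq\frac{n-f}4\,e^{f/2}.
\end{equation*}
Substituting $\cos s=\psi+\varepsilon e^{f/2}$ and using $R^2\geq8$, we obtain
\begin{equation*}
-\cL\psi\leq\frac f{R^2}\,\psi+\varepsilon\,e^{f/2}\Bigl(\frac n4-\frac f8\Bigr).
\end{equation*}
The last term is nonpositive outside the compact set $K_0=\{|s|\leq\frac\pi2,\ f\leq2n\}$, and it
is at most $\frac n4e^n\varepsilon$ on $K_0$. Since $0\leq v_\varepsilon\leq1$,
\begin{equation*}
\int|\n v_\varepsilon|^2=-\int v_\varepsilon\,\cL\psi
\leq\frac1{R^2}\int fv_\varepsilon^2+\frac n4\,e^n\,m(K_0)\,\varepsilon .
\end{equation*}
As $R^2\geq C_1$, inserting this into \eqref{eqn-hardy} yields
$\int v_\varepsilon^2\leq C_2\,\varepsilon$ with $C_2$ independent of $\varepsilon$. But as
$\varepsilon\downarrow0$ the functions $v_\varepsilon$ increase to $\cos s>0$ on the nonempty open
set $S$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm-leg}
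Let $B_1,B_2$ be commuting Hermitian matrices with $B_1$ positive definite, and let
$\mu_j=\mu_{B_j}\circ F$. Then $\inf_\Sigma|\mu|=0$. Consequently the closure of $F(\Sigma)$ meets
$\{\mu_{B_1}=\mu_{B_2}=0\}$.
\end{thm}

\begin{proof}
Suppose that $\inf|\mu|>0$. Since $B_1$ is positive definite, we then have $|\mu|\geq c(1+f)$ for
some $c>0$, and hence $|X_1||X_2|\leq C|\mu|$. The closed form $\alpha=d\chi$ is defined on all of
$\Sigma$, and $\alpha(W)=|\mu|^2|\alpha|^2$ by \eqref{eqn-chi}. For a test function $v$,
\eqref{eqn-law} and \eqref{eqn-Ybound} give
\begin{equation*}
\int v^2|\mu|^2|\alpha|^2=-2\int v\,\la\n v,Y_\alpha\ra\leq C\int|v|\,|\mu|\,|\alpha|\,|\n v| .
\end{equation*}
By the Cauchy--Schwarz inequality and $|\mu|\geq c$, it follows that
\begin{equation}\label{eqn-first}
\int v^2|\alpha|^2\leq C'\int|\n v|^2 .
\end{equation}
On the other hand, write $\mu_1+\sqrt{-1}\,\mu_2=|\mu|\,e^{\sqrt{-1}\chi}$ locally. The equations
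$\cL\mu_j=-\mu_j$ then give $\cL|\mu|=(|\alpha|^2-1)|\mu|$. Multiplying by $v^2/|\mu|$ and
integrating by parts,
\begin{equation}\label{eqn-second}
\int(1-|\alpha|^2)\,v^2
=\int\Bigl(2v\,\la\n v,\n\log|\mu|\ra-v^2\bigl|\n\log|\mu|\bigr|^2\Bigr)\leq\int|\n v|^2 .
\end{equation}
The sum of \eqref{eqn-first} and \eqref{eqn-second} contradicts Lemma \ref{lem-gap}. Thus
$\inf|\mu|=0$. The last assertion follows because $\mu_{B_1}$ is proper on $\mathbb C^n$.
\end{proof}

\begin{rem}
We do not know whether the infimum in Theorem \ref{thm-leg} is always attained. By Theorem
\ref{thm-main} it is attained when $F$ is a covering of a properly immersed Lagrangian
self-shrinker.
\end{rem}

\section{Examples and sharpness}\label{sec-exa}

\begin{exa}\label{exa-noncomm}
Commutativity cannot be omitted. The functions $\mathrm{Re}(\zeta_1\overline\zeta_2)$ and
$\mathrm{Im}(\zeta_1\overline\zeta_2)$ are of the form $\mu_{B_1}$ and $\mu_{B_2}$ for two
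traceless Hermitian matrices which do not commute. On $\mathbb T^n$, $n\geq2$, they are
eigenfunctions with the same eigenvalue, and they have no common zero because
$|\zeta_1\overline\zeta_2|=2$. In this example $d\chi$ is a nonzero harmonic form and
\eqref{eqn-flux} fails.
\end{exa}

\begin{exa}
The Lagrangian condition cannot be omitted from Corollary B: the complex line
$\mathbb C\times\{0\}$ is a properly embedded self-shrinker disjoint from $\mathbb T^2$. Nor can
the self-shrinker equation be replaced by a condition on the Hamiltonian isotopy class, since a
distant translate of $\mathbb T^2$ misses every Clifford torus.
\end{exa}

\begin{exa}
Both alternatives of Theorem A (ii) occur for closed self-shrinkers. Take
$\mathcal Z=\mathbb T^2$, and let $\Gamma$ be a closed noncircular Abresch--Langer curve. The torus
$\Gamma\times S^1(\sqrt2)$ is invariant under the rotations of the second factor. It meets
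$\mathbb T^2$ along circles, and an arbitrarily small dilation of the second factor removes the
intersection. On $\Gamma\times\Gamma$ the functions $|\zeta_1|^2-2$ and $|\zeta_2|^2-2$ are
linearly independent, so that no small perturbation of this torus misses $\mathbb T^2$.
\end{exa}

\begin{rem}
The zero level in Theorem A is the only possible one, since $\mathbb T^n$ lies in the zero set of
$\mu_B$ for every diagonal $B$. For $n=2$ the codimension is optimal as well, since a commuting
family of Hermitian matrices then spans at most two dimensions. For $n\geq3$ our argument does
not apply to three commuting matrices. The zero set of one function is a hypersurface, through
which the flux of $W$ has a sign when the other function does not vanish on it. We know of no
corresponding positivity in higher codimension.
\end{rem}

\begin{thebibliography}{CQZ25}

\bibitem[AL86]{AL86} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and
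homothetic solutions}, J. Differential Geom. \textbf{23} (1986), 175--196.

\bibitem[Anc06]{Anc06} H. Anciaux, \emph{Construction of Lagrangian self-similar solutions to the
mean curvature flow in $\mathbb C^n$}, Geom. Dedicata \textbf{120} (2006), 37--48.

\bibitem[Aro57]{Aro57} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order}, J. Math. Pures Appl.
\textbf{36} (1957), 235--249.

\bibitem[CL14]{CL14} I. Castro and A. M. Lerma, \emph{The Clifford torus as a self-shrinker for the
Lagrangian mean curvature flow}, Int. Math. Res. Not. (2014), 1515--1527.

\bibitem[CE16]{CE16} M. P. Cavalcante and J. M. Espinar, \emph{Halfspace type theorems for
self-shrinkers}, Bull. Lond. Math. Soc. \textbf{48} (2016), 242--250.

\bibitem[CQZ25]{CQZ25} S.-C. Chang, H. Qiu and L. Zhang, \emph{Rigidity theorems for complete
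Legendrian self-shrinkers}, arXiv preprint, 2025.

\bibitem[EP09]{EP09} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds},
Compos. Math. \textbf{145} (2009), 773--826.

\bibitem[ELS20]{ELS20} C. G. Evans, J. D. Lotay and F. Schulze, \emph{Remarks on the self-shrinking
Clifford torus}, J. Reine Angew. Math. \textbf{765} (2020), 139--170.

\bibitem[Fra66]{Fra66} T. Frankel, \emph{On the fundamental group of a compact minimal
submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem[Fut88]{Fut88} A. Futaki, \emph{K\"ahler--Einstein metrics and integral invariants},
Lecture Notes in Math. 1314, Springer, 1988.

\bibitem[Gic04]{Gic04} V. M. Gichev, \emph{A note on the common zeros of Laplace--Beltrami
eigenfunctions}, Ann. Global Anal. Geom. \textbf{26} (2004), 201--208.

\bibitem[Hui90]{Hui90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean
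curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[IPR21]{IPR21} D. Impera, S. Pigola and M. Rimoldi, \emph{The Frankel property for
self-shrinkers from the viewpoint of elliptic PDEs}, J. Reine Angew. Math. \textbf{773} (2021),
1--20.

\bibitem[Joy04]{Joy04} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical
singularities. II. Moduli spaces}, Ann. Global Anal. Geom. \textbf{25} (2004), 301--352.

\bibitem[JLT10]{JLT10} D. Joyce, Y.-I. Lee and M.-P. Tsui, \emph{Self-similar solutions and
translating solitons for Lagrangian mean curvature flow}, J. Differential Geom. \textbf{84}
(2010), 127--161.

\bibitem[LY26]{LY26} J. Lee and E. Yeon, \emph{The Lagrangian Willmore conjecture in
$\mathbb C^2$}, arXiv:2611.39701.

\bibitem[LW10]{LW10} Y.-I. Lee and M.-T. Wang, \emph{Hamiltonian stationary cones and self-similar
solutions in higher dimension}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1491--1503.

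\bibitem[LMY26]{LMY26} Y. Luo, H. Ma and J. Yin, \emph{Uniqueness of embedded minimal Lagrangian
tori in $\mathbb{CP}^2$}, arXiv:2609.18749.

\bibitem[Oh90]{Oh90} Y.-G. Oh, \emph{Second variation and stabilities of minimal Lagrangian
submanifolds in K\"ahler manifolds}, Invent. Math. \textbf{101} (1990), 501--519.

\bibitem[PR14]{PR14} S. Pigola and M. Rimoldi, \emph{Complete self-shrinkers confined into some
regions of the space}, Ann. Global Anal. Geom. \textbf{45} (2014), 47--65.

\bibitem[S96]{S96} K. Smoczyk, \emph{A canonical way to deform a Lagrangian submanifold},
arXiv:dg-ga/9605005.

\bibitem[S03]{S03} K. Smoczyk, \emph{Closed Legendre geodesics in Sasaki manifolds}, New York J.
Math. \textbf{9} (2003), 23--47.

\bibitem[Spe81]{Spe81} R. P. Sperb, \emph{Maximum principles and their applications}, Academic
Press, 1981.

\end{thebibliography}

\end{document}
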